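\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}
\title{\bf Self-similar and fast blow-up for the critical Chipot--Weissler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We describe the blow-up of radially decreasing solutions of $u_t-\Delta u=u^p-M|\nabla u|^{2p/(p+1)}$ in dimension $N\geq2$, for all $p>1$ and $M>0$. A nonconstant decreasing self-similar profile exists if and only if $M$ is smaller than an explicit constant $M_*(N,p)$. If $M<M_*$, solutions which increase in time near the singularity converge to a unique such profile. If $M\geq M_*$, blow-up is always of type II, and for time-increasing solutions we compute its exponent, which varies continuously with $M$.

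\smallskip\noindent{\it 2020 Mathematics Subject Classification:} 35K58, 35B44, 35C06.

\noindent{\it Keywords:} Parabolic equations, gradient absorption, self-similar solutions, type II blow-up, maximum principle.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\geq2$, $p>1$, $M>0$, and let $B_R\subset\R^N$ be the ball of radius $R$ centered at $0$. This article deals with the problem
\begin{equation}\label{P}
\begin{array}{ll}
u_t-\Delta u=u^p-M|\nabla u|^q&\text{in }B_R\times(0,T),\\[1mm]
u=0&\text{on }\partial B_R\times(0,T),\\[1mm]
u(\cdot,0)=u_0\geq0&\text{in }B_R,
\end{array}
\qquad q=\frac{2p}{p+1},
\end{equation}
where $u_0\in C^1(\overline B_R)$ vanishes on $\partial B_R$ and $T$ is the maximal existence time. We first find the values of $M$ for which the equation has a decreasing self-similar blow-up solution. Then we determine how fast the solutions of \eqref{P} blow up. When $T<\infty$, blow-up is called of {\it type I} if $(T-t)^{1/(p-1)}\|u(t)\|_\infty$ is bounded, and of {\it type II} otherwise.

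The equation, with a general $q>1$, was introduced by Chipot and Weissler \cite{CW}. Large data blow up as soon as $q<p$ \cite{SW}, and radially decreasing solutions do so at the origin only \cite{CFQ}. If $q<\frac{2p}{p+1}$, the gradient term disappears under rescaling. Type I estimates are then known under additional assumptions \cite{CFQ,PQS}, and there are solutions with the same profile as for $M=0$ \cite{EZ}. We refer to \cite{So} and \cite[Chapter IV]{QS} for surveys and open questions.

If $q=\frac{2p}{p+1}$, the equation is invariant under
\begin{equation}\label{scal}
u\mapsto\lambda^mu(\lambda x,\lambda^2t),\qquad m=\frac2{p-1},
\end{equation}
and the gradient term is no longer a perturbation. The function
\begin{equation}\label{U}
U(x,t)=(T-t)^{-\frac m2}\,W\Big(\frac{|x|}{\sqrt{T-t}}\Big)
\end{equation}
is a solution if the {\it profile} $W>0$ satisfies
\begin{equation}\label{W}
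W''+\Big(\frac{N-1}y-\frac y2\Big)W'-\frac W{p-1}+W^p-M|W'|^q=0\ \text{ in }(0,\infty),\quad W'(0)=0.
\end{equation}
Souplet, Tayachi and Weissler \cite{STW} found a nonconstant decreasing profile when $0<M<2$ and $p$ is close to $1$. To our knowledge, the range of parameters for which such a profile exists, its role in the dynamics, and the blow-up rate for general $M$ have remained unknown. For $M<0$ and $p>3$ a stable type I solution is constructed in \cite{TZ}. Guo and Souplet \cite{GS} discovered that a dissipative gradient term can produce type II blow-up, depending on its coefficient. Their examples are one-dimensional equations which reduce exactly to a dead-core problem, and no such reduction is available for \eqref{P}.

Our starting point comes from the work of Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV} on removable singularities of $-\Delta u+u^p-M|\nabla u|^q=0$. They set $u=v^b$, balance $|\nabla u|^q$ against the resulting term $|\nabla v|^2/v$ by Young's inequality, and obtain an explicit threshold for $M$ when $q=\frac{2p}{p+1}$. We use this device with $b=-\frac1{p-1}$. The threshold is now the value of $M$ at which a singular steady state gives equality in Young's inequality, namely
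\begin{equation}\label{Mstar}
M_*=(p+1)\left(\frac2{2+N(p-1)}\right)^{\frac1{p+1}}.
\end{equation}

\begin{theorem}\label{T1}
(i) If $M\geq M_*$, the only positive nonincreasing solution of \eqref{W} is the constant $(p-1)^{-1/(p-1)}$.

\noindent(ii) If $0<M<M_*$, then \eqref{W} has exactly one nonconstant positive solution such that $W'\leq0$ and $mW+yW'\geq0$. Moreover $y^mW(y)\to L\in(0,\infty)$ as $y\to\infty$.
\end{theorem}

The condition $mW+yW'\geq0$ means that $U_t\geq0$. Since $M_*\to2$ as $p\to1$, the theorem accounts for the restriction $M<2$ in \cite{STW}. From now on $W$ is the profile given by (ii), and $U$ is defined by \eqref{U}.

\begin{theorem}\label{T2}
Assume that $u_0$ is radial and nonincreasing and that $T<\infty$. Then $u(x,t)\leq C|x|^{-m}$, and
\[
\begin{array}{ll}
\displaystyle\liminf_{t\to T}\,(T-t)^{\frac1{p-1}}u(0,t)\geq W(0)&\text{if }M<M_*,\\[3mm]
\displaystyle\lim_{t\to T}\,(T-t)^{\frac1{p-1}}u(0,t)=\infty&\text{if }M\geq M_*.
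\end{array}
\]
\end{theorem}

For solutions which increase in time we obtain matching upper bounds. When $M\geq M_*$, let $\sigma$ be the smallest positive root of
\begin{equation}\label{sigma}
M\sigma^{\frac p{p+1}}=1+\Big(p-\frac{N(p-1)}2\Big)\sigma,
\end{equation}
and set $X=(m^2/\sigma)^{1/(p-1)}$, so that $X|x|^{-m}$ is a singular steady state. Let $k\in[0,1)$ be the nonnegative root of
\begin{equation}\label{k}
k^2+(N-2+\delta)k-\delta=0,\qquad
\delta=\frac{4p}{p-1}\Big(\frac M{p+1}\,\sigma^{-\frac1{p+1}}-1\Big)\geq0.
\end{equation}

\begin{theorem}\label{T3}
In addition to the assumptions of Theorem \ref{T2}, suppose that $u_t\geq0$ in $B_{r_0}\times(t_0,T)$ for some $r_0>0$ and $t_0<T$.

\noindent(i) If $M<M_*$, then $u(x,t)/U(x,t)\to1$ as $(x,t)\to(0,T)$. In particular blow-up is of type I, and $u(x,T)\sim L|x|^{-m}$ as $x\to0$.

\noindent(ii) If $M\geq M_*$, then $u(x,T)\sim X|x|^{-m}$ as $x\to0$, and
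\begin{equation}\label{rate}
\lim_{t\to T}\frac{\log u(0,t)}{|\log(T-t)|}=\frac2{(p-1)(2-k)}.
\end{equation}
\end{theorem}

These hypotheses can always be met, so the threshold is exact.

\begin{corollary}\label{C}
For all $M>0$ and $R>0$ there are solutions to which Theorem \ref{T3} applies. They are of type I if and only if $M<M_*$. As $M$ runs over $[M_*,\infty)$, the exponent \eqref{rate} takes every value in $[\frac1{p-1},\frac2{p-1})$.
\end{corollary}

The proofs compare the slope of $u$ with that of local self-similar solutions, and let the latter slide until they reach the global profile. Slope comparison goes back to Friedman and McLeod \cite{FM}, and is developed for families of exact solutions in \cite{Ga}. In (ii) we also borrow two ideas from the supercritical Fujita equation: type II solutions rescale to steady states \cite{MM}, and their rate is set by the linearization at the singular one \cite{HV}. We do not treat $N=1$ or nonradial solutions, and for $M\geq M_*$ we obtain the exponent but not an equivalent of $u(0,t)$.

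\section{Self-similar solutions}

The letters $c$ and $C$ stand for positive constants which may change from line to line.

\subsection{The change of unknown}

If $u>0$ solves the equation in \eqref{P}, then $v=u^{1-p}/(p-1)$ satisfies
\begin{equation}\label{v}
v_t-\Delta v=G(S)-1,\qquad S=\frac{|\nabla v|^2}v,\qquad
G(S)=M\Big(\frac S{p-1}\Big)^{\frac q2}-\frac{pS}{p-1}.
\end{equation}
The function $G$ is strictly concave, and Young's inequality reads
\[
G(S)\leq G(\bar S)=\frac{\bar S}{p-1},\qquad \bar S=(p-1)\Big(\frac M{p+1}\Big)^{p+1}.
\]
Thus $G'>0$ on $(0,\bar S)$ and $G'<0$ on $(\bar S,\infty)$. The paraboloid $S|x|^2/4$ is a steady state of \eqref{v} if and only if $S$ is a zero of
\[
F(S)=1-G(S)-\frac{NS}2.
\]
This function decreases on $[0,\bar S]$, with $F(0)=1$ and
\begin{equation}\label{Fbar}
F(\bar S)=1-(M/M_*)^{p+1}.
\end{equation}
Hence $F>0$ on $[0,\bar S]$ if $M<M_*$. If $M\geq M_*$, its first zero $S_1$ lies in $(0,\bar S]$. In that case $S_1=(p-1)\sigma$ and $\delta=4G'(S_1)$, and the paraboloid $S_1|x|^2/4$ corresponds to $u=X|x|^{-m}$.

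\subsection{A shooting problem}

For $\e\in[0,1)$ let $Z$ be the solution of
\begin{equation}\label{Z}
Z''+\frac{N-1}yZ'=1-G(S)-\e\Lambda,\qquad Z(0)=1,\quad Z'(0)=0,
\end{equation}
where $S=Z'^2/Z$ and $\Lambda=Z-yZ'/2$. The right-hand side is $C^1$ in $(Z,Z')$, so $Z$ is locally unique and depends continuously on $\e$ in $C^2$. If $\e=0$, then $Z(|x|)$ is a steady state of \eqref{v}. If $\e>0$, then
\begin{equation}\label{ss}
v=\lambda^2Z(|x|/\lambda),\qquad\lambda^2=\e(T-t),
\end{equation}
is a solution with $v_t=-\e\Lambda$. It comes from \eqref{U} with $W(0)^{1-p}=(p-1)\e$. A nonincreasing profile has $\e\leq1$, and $\e=1$ gives the constant one. Put
\[
\phi=\frac{Z'}y,\qquad\rho=\frac{y^2}Z,\qquad D=y\phi',\qquad\xi=\frac{\rho\phi}2=1-\frac\Lambda Z,
\]
so that $\phi(0)=(1-\e)/N$ and $S=\rho\phi^2=2\phi\xi$.

Let $(0,Y)$ be the maximal interval on which $\phi>0$ and $\Lambda>0$. There $0<\xi<1$ and $0<Z'<2Z/y$. So if $Y<\infty$, the solution extends beyond $Y$ and exactly one of $\phi(Y)$, $\Lambda(Y)$ vanishes. On $(0,Y)$ we have
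\begin{gather}
D=1-G(S)-N\phi-\e\Lambda,\qquad\Lambda'=-\frac{yD}2,\qquad y\rho'=2\rho(1-\xi),\label{o1}\\
yS'=2S\Big(1-\xi+\frac D\phi\Big)=\frac{2S}\phi\Big(F(S)-(N-1)\phi(1-\xi)-\e\Lambda\Big).\label{o2}
\end{gather}
Differentiating $D$ gives
\begin{equation}\label{o3}
(\mu D)'=-\frac{2\mu}y\,SG'(S)(1-\xi),\qquad
\mu=y^N\exp\Big(-\frac{\e y^2}4+\int_0^y\frac{2SG'(S)}\phi\frac{dz}z\Big).
\end{equation}
In particular $D\sim-\frac q{N+q}G(S)<0$ as $y\to0$. The function $n=-D/(\phi(1-\xi))$ vanishes at $0$ and satisfies
\begin{gather}
y\xi'=\xi(1-\xi)(2-n),\qquad y\Lambda'=\xi n\Lambda,\label{o4}\\
yn'=\Big(\frac{\e y^2}2-N+1\Big)n+(1-n)\big((2\xi-1)n+4\xi G'(S)\big).\label{o5}
\end{gather}

\begin{lemma}\label{L1}
(i) If $D$ takes a positive value in $(0,Y)$, then $\{D>0\}$ is an interval $(y_0,Y)$ and $S(y_0)\geq\bar S$. If moreover $\e>0$, then $Y<\infty$, $\Lambda(Y)=0$ and $D(Y)>0$.

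\noindent(ii) If $\e>0$, $D\leq0$ on $(0,Y)$ and $S<\bar S$ on some interval $[y_1,Y)$, then $Y<\infty$, $\phi(Y)=0$ and $D(Y)<0$.
\end{lemma}

\begin{proof}
(i) Let $(y_0,y_1)$ be a component of $\{D>0\}$. By \eqref{o3}, $S(y_0)\geq\bar S$. By \eqref{o2}, $S$ increases on $(y_0,y_1)$, hence so does $\mu D$, and $y_1=Y$. Near $Y$ we get $D\geq c/\mu\geq cy^{-N}e^{\e y^2/4}$. If $\e>0$, \eqref{o1} forces $Y<\infty$. As $\phi$ increases, it is $\Lambda$ which vanishes at $Y$.

(ii) By \eqref{o3}, $D\leq-c/\mu$ near $Y$. Since $\phi\leq1$ and $Z\geq1$, we have $SG'(S)/\phi\leq Cy^q$. Hence $\mu\leq Cy^N\exp(Cy^q-\e y^2/4)$. As $q<2$, $Y=\infty$ would give $D\to-\infty$, against $\phi>0$. Finally $\Lambda$ is nondecreasing, so $\phi(Y)=0$.
\end{proof}

We define
\begin{align*}
\CA&=\{\e\in(0,1):\ Y<\infty\text{ and }\phi(Y)=0\},\\
\CB&=\{\e\in[0,1):\ D>0\text{ somewhere in }(0,Y)\}.
\end{align*}
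By Lemma \ref{L1} these sets are disjoint and open in $[0,1)$. If $2\phi(0)<\bar S$, then $S<2\phi<\bar S$ as long as $D\leq0$, so the lemma shows that $\CA$ contains all $\e$ close to $1$.

\begin{proposition}\label{P1}
(i) If $M<M_*$, then $0\in\CB$.

\noindent(ii) If $M\geq M_*$, then $\CA=(0,1)$. For $\e=0$ we have $Y=\infty$, and $\rho\to4/S_1$ and $\Lambda=y^{k+o(1)}$ as $y\to\infty$.
\end{proposition}

\begin{proof}
Suppose first that $\e=0$ and $D\leq0$ on $(0,Y)$. Then $\phi$ decreases to a positive limit, for otherwise $D\to1$ by \eqref{o1}. Since $\Lambda\geq1$, it follows that $Y=\infty$. The function $\rho$ is increasing and bounded, so $\xi\to1$ by \eqref{o1}. Thus $S\to S_\infty=2\lim\phi$, $\rho\to4/S_\infty$ and $D\to F(S_\infty)$, and this last limit must be $0$. Because $N\geq2$, \eqref{o5} shows that $n$ cannot reach $1$. Therefore $0\leq n<1$ and
\begin{equation}\label{ric}
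yn'=4G'(S_\infty)(1-n)-(N-2)n-n^2+o(1)\quad\text{as }y\to\infty.
\end{equation}

(i) If $0\notin\CB$, the above applies and $S_\infty>\bar S$ by \eqref{Fbar}. Then \eqref{ric} gives $yn'\leq-c$ for large $y$, contradicting $n\geq0$.

(ii) For any $\e\in[0,1)$, \eqref{o2} gives $S'<0$ wherever $S=S_1$. So $S<S_1\leq\bar S$ on $(0,Y)$, and Lemma \ref{L1} yields $D\leq0$ and $\CA=(0,1)$. For $\e=0$ we have $S_\infty=S_1$. The polynomial in \eqref{ric} is positive on $[0,k)$ and negative on $(k,1]$, so $n\to k$. We conclude by \eqref{o4}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

If $\e\in\CA$, then $Z'$ changes sign at $Y$. Hence (i) follows from Proposition \ref{P1}(ii). Assume now $M<M_*$.

\step1 {\it Existence.} If $0<\e\in\CB$, then $\Lambda$ changes sign at $Y$. So the profiles described in (ii) correspond exactly to the numbers $\e\in(0,1)\setminus(\CA\cup\CB)$, which we call admissible. There is at least one, since $\CA$ and $\CB$ are open, disjoint and nonempty. For an admissible $\e$ we have $D\leq0$ and $Y=\infty$. By Lemma \ref{L1}(ii), $\phi$ decreases to a limit $\phi_\infty\geq\bar S/2$. As before $\xi\to1$. Thus $Z\sim\phi_\infty y^2/2$, which gives the behaviour of $W$ at infinity.

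We claim that $n<1$. If $n$ first reaches $1$ at $y_1$, then $\e y_1^2/2\geq N-1$ by \eqref{o5}, and the same equation gives $n\geq1$ on $[y_1,\infty)$. Then $\Lambda\to\infty$ by \eqref{o4} and $D\to-\infty$ by \eqref{o1}, which is impossible.

\step2 {\it Uniqueness.} For an admissible $\e$, \eqref{o4} allows us to take $\xi\in(0,1)$ as the variable. Set
\[
A=\frac1\phi,\qquad B=\e\Lambda A,\qquad E=M\Big(\frac{2\xi}{p-1}\Big)^{\frac q2}A^{1-\frac q2},\qquad
g=\frac n{\xi(2-n)}\in\Big[0,\frac1\xi\Big).
\]
From \eqref{o1} and \eqref{o4},
\[
A_\xi=gA,\qquad B_\xi=\frac{gB}{1-\xi},\qquad
h:=n(1-\xi)=B+E-A-\frac{2p\,\xi}{p-1}+N,
\]
and therefore
\begin{equation}\label{h}
h_\xi=g\,\Xi+\frac{qE}{2\xi}-\frac{2p}{p-1},\qquad
\Xi=\frac B{1-\xi}+\Big(1-\frac q2\Big)E-A.
\end{equation}
Let $\e_1<\e_2$ be admissible, and write $[f]=f_2-f_1$. At $\xi=0$ we have $A=N/(1-\e)$ and $B=\e A$, so $[A]>0$ and $[B]>0$. Since $h\sim\frac q{N+q}E$ as $\xi\to0$, also $[h]>0$ for small $\xi$.

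As long as $[h]>0$ we have $[g]>0$. Then $A_2/A_1$ and $B_2/B_1$ increase, and $[A]$, $[B]$, $[E]$ stay positive. At a first zero of $[h]$ we would have $g_1=g_2=g$ and $[A]=[B]+[E]$, whence
\[
[h]_\xi=\frac{g\xi}{1-\xi}\,[B]+\frac q2\Big(\frac1\xi-g\Big)[E]>0.
\]
This is absurd, so $[h]>0$ on $(0,1)$, and $[B]\geq c$. The functions $A_i$, $E_i$ are bounded, so $\Xi_2>\Xi_1>0$ near $\xi=1$. There $[h]_\xi>0$ by \eqref{h}. This contradicts $0\leq h_i\leq1-\xi$. \qed

\medskip
We denote the admissible value by $\e_*$, and set $\e_*=0$ if $M\geq M_*$. By connectedness,
\begin{equation}\label{AB}
\CA=(\e_*,1),\qquad\CB=[0,\e_*).
\end{equation}

\subsection{The phase curves}\label{curves}

On $[0,Y)$ the function $\rho$ increases from $0$ to a finite limit $\rho_\e$. So $\phi=\Phi_\e(\rho)$ for a function $\Phi_\e$ on $[0,\rho_\e)$, smooth for $\rho>0$, with $\rho\Phi_\e<2$. Since $D$ and $yD'$ are $O(y^q)$ near $0$,
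\begin{equation}\label{Phi}
|\rho\Phi_\e'|+|\rho^2\Phi_\e''|\leq C\rho^{q/2}\quad\text{on }(0,\rho'],\text{ for each }\rho'<\rho_\e.
\end{equation}
On $[0,\rho']$ the function $\Phi_\e$ depends continuously on $\e$, and \eqref{Phi} is locally uniform in $\e$. If $\e\neq0,\e_*$, the zero of $\phi$ or $\Lambda$ at $Y$ is simple. Hence $Y$ and $\rho_\e$ are continuous in $\e$, and $\Phi_\e(\rho)$ is jointly continuous up to $\rho=\rho_\e$. We shall use three further facts.

\smallskip\noindent(a) If $\e\in\CA$, then $\Phi_\e$ is nonincreasing, $\Phi_\e(\rho_\e)=0$ and $2-\rho\Phi_\e\geq c$.

\smallskip\noindent(b) If $0<\e\in\CB$, then $\rho_\e\Phi_\e(\rho_\e)=2$ and $2-\rho\Phi_\e\geq c\sqrt{\rho_\e-\rho}$. Indeed $2-\rho\phi=2\Lambda/Z$ is of order $Y-y$, and $\rho_\e-\rho$ is of order $(Y-y)^2$.

\smallskip\noindent(c) If $M<M_*$, then $\sup_{(0,Y)}\e\Lambda\to0$ and $\limsup\rho_\e\leq\rho_0$ as $\e\to0$. Moreover $F(4/\rho_0)=0$ if $Y=\infty$ for $\e=0$.

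\smallskip
To prove (c), take $\e=0$. Then $\phi$ increases near $Y$, and $\xi\to1$ by \eqref{o1}, so $2/\phi\to\rho_0$. If $Y=\infty$, then $D\to F(4/\rho_0)$, which must vanish. Now fix $y_1<Y$ with $D(y_1)>0$. For small $\e$, Lemma \ref{L1}(i) shows that $\Lambda$ decreases and $\phi$ increases beyond $y_1$. Hence $\Lambda\leq C$ and $\rho_\e\leq2/\phi(y_1)$. It remains to let $\e\to0$ and then $y_1\to Y$.

\section{Blow-up rates}

Here $u$ is a solution of \eqref{P} with radial nonincreasing data, and $r=|x|$. We rely on the following classical facts \cite{LSU,QS}. For $t>0$ we have $u_r<0$ on $(0,R]$ and $u_{rr}(0,t)<0$, and $u$ is smooth for $0<r<R$. The comparison principle holds. Since $q<2$, solutions which are bounded in a cylinder are bounded in $C^{2+\alpha,1+\alpha/2}$ away from its parabolic boundary, and up to the initial time where the data are bounded in $C^3$. We call these bounds {\it interior estimates}.

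\subsection{{\it A priori} estimates}

For a radial solution $v$ of \eqref{v} we set
\[
\phi=\frac{v_r}r,\qquad\rho=\frac{r^2}v,\qquad Q=-v_t=\frac{u_t}{u^p},\qquad a(t)=v(0,t).
\]
The functions $\phi$, $\rho$, $Q$ and $S=\rho\phi^2$ are invariant under \eqref{scal}, and
\begin{equation}\label{sys}
r\phi_r=1-G(S)-N\phi-Q,\qquad r\rho_r=\rho(2-\rho\phi),\qquad r^2\rho_t=\rho^2Q.
\end{equation}
In particular $-a'=Q(0,t)=1-N\phi(0,t)<1$, so that $a(t)\leq T-t$ if $T<\infty$. We introduce the operator
\[
\CM f=r^2\Big(f_t-f_{rr}-\frac{N+1}rf_r\Big)-\frac{2SG'(S)}\phi\,rf_r .
\]
From \eqref{v} and \eqref{sys},
\begin{equation}\label{M1}
\begin{array}{l}
\CM\phi=SG'(S)(2-\rho\phi),\qquad
\CM(1/r)=\big(N-1+2SG'(S)/\phi\big)/r,\\[2mm]
\CM v=\rho v\big(G(S)-1-2\phi-2SG'(S)\big),
\end{array}
\end{equation}
and, for a smooth function $\chi$,
\begin{equation}\label{M2}
\begin{array}{l}
\CM\chi(\rho)=\rho\chi'\,\beta(\rho,\phi)-\rho^2\chi''(2-\rho\phi)^2,\\[2mm]
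\beta=\rho\big(1-G(S)-N\phi\big)-\big(N+2-2\rho\phi+2SG'(S)/\phi\big)(2-\rho\phi).
\end{array}
\end{equation}

\begin{lemma}\label{FM}
Let $0<2c_0\leq\bar S$ and $t_0\in[0,T)$. If $\phi(\cdot,t_0)\geq c_0$ and $u_r(R,t_0)<0$, then $\phi\geq c_0$ for $t_0\leq t<T$. Consequently $v\geq a(t)+c_0r^2/2$.
\end{lemma}

\begin{proof}
Fix $t_1<T$ and $\eta>0$ with $\eta R<2\min_{[t_0,t_1]}a$. The function $H=\phi-c_0+\eta/r$ is positive at $t=t_0$, and it tends to $\infty$ as $r\to0$ and as $r\to R$. Suppose it has a first zero $(r,t)$ with $t\leq t_1$. There $\CM H\leq0$. Integrating $v_r\geq c_0r-\eta$ from the origin gives $2v-rv_r\geq2a(t)-\eta r>0$ at this point. So $\rho\phi<2$ and $S<2\phi<\bar S$. Then $\CM H>0$ by \eqref{M1}, a contradiction. We let $\eta\to0$ and $t_1\to T$.
\end{proof}

For any $t_0>0$ the assumption holds with some $c_0>0$. Thus $\rho\leq2/c_0$ for $t\geq t_0$, and $u\leq Cr^{-m}$. By the interior estimates, $u$ is $C^{2,1}$ up to $t=T$ for $0<r<R$.

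\begin{lemma}\label{par}
Let $0<4c\leq\bar S$ with $F(4c)>0$, and $t_1<t_2\leq T$. If $v(r_1,t)\leq cr_1^2$ on $[t_1,t_2)$, then $t_2-t_1\leq cr_1^2/F(4c)$.
\end{lemma}

\begin{proof}
The function $\bar v=cr_1^2-F(4c)(t-t_1)+cr^2$ has $S\leq4c$, so it is a supersolution of \eqref{v} while $\bar v(0,t)>0$. During that time it dominates $v$ on the parabolic boundary of $B_{r_1}\times(t_1,t_2)$, hence inside. As $v>0$, $\bar v(0,t)$ cannot vanish before $t_2$.
\end{proof}

\begin{lemma}\label{J}
Let $\e\in(0,1)$ and $J=\phi-\Phi_\e(\rho)$. Where $\rho\leq\rho'<\rho_\e$ and $\phi$ lies in a given compact subset of $(0,\infty)$, we have $|\CM J|\leq C\rho^{q/2}|J|$. The constant is locally uniform in $\e$.
\end{lemma}

\begin{proof}
By \eqref{M1} and \eqref{M2}, $\CM J=\mathcal F(\rho,\phi)$, where
\[
\mathcal F(\rho,\phi)=SG'(S)(2-\rho\phi)-\rho\Phi_\e'\,\beta(\rho,\phi)+\rho^2\Phi_\e''(2-\rho\phi)^2.
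\]
For the solution \eqref{ss} we have $J\equiv0$, so $\mathcal F(\rho,\Phi_\e(\rho))=0$. By \eqref{Phi}, $|\partial_\phi\mathcal F|\leq C\rho^{q/2}$.
\end{proof}

\begin{lemma}\label{ode}
Let $\e\in[0,1)$, fix $t$, and assume $\rho<\rho_\e$ on $[0,r_1]$.

\noindent(i) If $Q>\sup_{(0,Y)}\e\Lambda$ on $[0,r_1]$, then $\phi<\Phi_\e(\rho)$ there.

\noindent(ii) If $\phi\leq\Phi_\e(\rho)$ on $[0,r_1]$, then $\rho$ increases, $r_1<Y\sqrt a$ and $v\leq aZ(r/\sqrt a)$ there. If $\phi=\Phi_\e(\rho)$, then $v=aZ(r/\sqrt a)$.
\end{lemma}

\begin{proof}
(i) The inequality holds at $r=0$. At a first contact, \eqref{sys} and \eqref{o1} would give $r\partial_r(\phi-\Phi_\e(\rho))=\e\Lambda-Q<0$, which is impossible.

(ii) Let $y(\rho)$ be the inverse of $y\mapsto y^2/Z(y)$. By \eqref{sys}, $y(\rho(r,t))/r$ is nondecreasing, and it is constant in the case of equality. It tends to $a^{-1/2}$ at $0$.
\end{proof}

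\subsection{Proof of Theorem \ref{T2}}

The bound $u\leq C|x|^{-m}$ is already proved. Fix $t_0>0$ and $c_0$ as in Lemma \ref{FM}. For small $\theta$, the set $\Sigma_\theta=\{t_0<t<T,\ v<\theta\}$ stays away from $t=t_0$ and from $r=R$. For $\e\in\CA$ we extend $\Phi_\e$ by $0$. We call $\e$ {\it good} if $J=\phi-\Phi_\e(\rho)\geq0$ in some $\Sigma_\theta$. Since $\Phi_\e\leq(1-\e)/N$, all $\e$ close to $1$ are good.

\step1 {\it For each compact interval $I\subset\CA$ there is $\gamma>0$ such that, if $\e\in I$ is good, then $J\geq\gamma/2$ in some $\Sigma_{\theta'}$.}

By Section \ref{curves}(a), we can choose $\gamma_0\in(0,c_0/2]$ such that, wherever $0\leq J\leq\gamma_0$,
\[
\Phi_\e(\rho)\geq c_0/2,\qquad c_0\leq\phi\leq C,\qquad2-\rho\phi\geq c.
\]
Put $s=\rho^{q/2}$. At such points \eqref{M1} and Lemma \ref{J} give
\[
\CM J\geq-CsJ,\qquad\CM v\geq-Csv,\qquad\CM(1/r)\geq-Cs/r,
\]
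with $C$ depending only on $I$ and $c_0$, besides $N,p,M$. Also $rs_r\geq cs$, and $\CM s=-q(N+q)s+O(s^2)$ by \eqref{M2}. Hence, for a large $K>C$, the function $f=e^{Ks}$ satisfies
\[
\CM f=Kf\,\CM s-K^2f\,(rs_r)^2\leq-Ksf.
\]
Let $\bar f=\exp(K(2/c_0)^{q/2})\geq f$ and $\gamma=\gamma_0/\bar f$. For $\eta>0$ consider in $\Sigma_\theta$
\[
H=J+\frac{\gamma_0v}\theta+\frac\eta r-\gamma f.
\]
It is positive on $\{v=\theta\}$ and near $r=0$. At a first zero we would have $0\leq J\leq\gamma f\leq\gamma_0$ and
\[
0\geq\CM H\geq-Cs\Big(J+\frac{\gamma_0v}\theta+\frac\eta r\Big)+K\gamma sf=(K-C)\gamma sf>0.
\]
Thus $H>0$. Letting $\eta\to0$ we obtain $J\geq\gamma-\gamma_0v/\theta$, and the claim follows.

\step2 The map $\e\mapsto\Phi_\e$ is uniformly continuous on $I$ for the sup norm. By Step 1, every point of $I$ within a fixed distance of a good point of $I$ is good. By \eqref{AB} we conclude that
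\begin{equation}\label{good}
\text{for every }\e\in(\e_*,1)\text{ there is }\theta>0\text{ such that }\phi\geq\Phi_\e(\rho)\text{ in }\Sigma_\theta.
\end{equation}
At $r=0$ this means $Q(0,t)\leq\e$ for $t$ near $T$. Therefore
\begin{equation}\label{Q0}
\limsup_{t\to T}Q(0,t)\leq\e_*,
\end{equation}
and $a(t)\leq(\e_*+o(1))(T-t)$. This is the assertion of the theorem. \qed

\subsection{Proof of Theorem \ref{T3}: the case $M<M_*$}

In both cases of the theorem, the strong maximum principle allows us to decrease $r_0$ and increase $t_0$ so that $Q>0$ in $\overline B_{r_0}\times[t_0,T]\setminus\{(0,T)\}$. There $\rho$ increases with $t$.

Let $0<\e<\e_*$. We say that $v(\cdot,t)$ is {\it below} $\Phi_\e$ if $\rho$ reaches $\rho_\e$ at a first point $r_\e$, and $\phi\leq\Phi_\e(\rho)$ on $[0,r_\e]$. We say {\it strictly below} if this inequality is strict on $[0,r_\e]$. In the latter case $\rho_r(r_\e)>0$, so being strictly below is an open condition on $(v(\cdot,t),\e)$ in the $C^2_{loc}$ topology. Being below is a closed condition, because $r_\e\leq Y\sqrt a$ by Lemma \ref{ode}.

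\step1 {\it Let $v$ be any radial solution of \eqref{v} with $\phi>0$ and $Q>0$. If it is below $\Phi_\e$ for all $t\in(t_1,t_2]$, it is strictly below at time $t_2$.}

Write $r_\e=r_\e(t_2)$. For $t<t_2$ we have $\rho<\rho_\e$ on $[0,r_\e]$, hence $J=\phi-\Phi_\e(\rho)\leq0$ there. By Section \ref{curves}(b), for $t$ near $t_2$,
\[
(2-\rho\phi)(r_\e,t)\geq c\sqrt{\rho_\e-\rho(r_\e,t)}\geq c\sqrt{t_2-t}.
\]
The left-hand side is smooth in $t$, so it cannot vanish at $t_2$. Thus $J(r_\e,t_2)<0$.

Now view $J$ as a radial function on $\R^{N+2}$. For $r\leq r'<r_\e$, Lemma \ref{J} shows that
\[
J_t-\Delta J={\bf b}\cdot\nabla J+{\bf c}J,\qquad|{\bf b}|\leq C,\quad|{\bf c}|\leq Cr^{q-2}.
\]
Since $J$ and $rJ_r$ are bounded, this holds weakly across $r=0$. In $\R^d$, nonnegative weak solutions of such an equation satisfy Harnack's inequality whenever ${\bf b}$ is bounded and ${\bf c}\in L^\infty_tL^\nu_x$ with $\nu>d/2$ \cite{AS}. Here $\nu=d=N+2$ is allowed. So if $J(\cdot,t_2)$ had a zero in $[0,r_\e)$, it would vanish on $[0,r_\e]$, which we have just excluded.

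\step2 {\it Blow-up is of type I.} We claim that $\rho(r_1,t_1)>\rho_0$ for some $r_1<r_0$ and $t_1\in[t_0,T)$. Otherwise $\rho<\rho_0$ in $B_{r_0}\times[t_0,T)$. Lemma \ref{ode} with $\e=0$ and $t\to T$ then gives $Y=\infty$ and $v(r,T)=r^2/\rho_0$. By Section \ref{curves}(c), $Q(r,T)=F(4/\rho_0)=0$, a contradiction.

Fix $t_2\in(t_1,T)$. By Section \ref{curves}(c) there is $\e_0\in(0,\e_*)$ such that
\[
\rho_{\e_0}<\rho(r_1,t_1)\qquad\text{and}\qquad\sup_{(0,Y)}\e_0\Lambda<Q\ \text{ on }\overline B_{r_1}\times[t_1,t_2].
\]
By Lemma \ref{ode}(i), $v$ is below $\Phi_{\e_0}$ for $t\in[t_1,t_2]$. At all later times $\rho(r_1,t)>\rho_{\e_0}$. Step 1 and continuation in time show that $v$ remains below $\Phi_{\e_0}$ until $T$. At $r=0$ this gives $Q(0,t)\geq\e_0$, so
\begin{equation}\label{typeI}
\e_0(T-t)\leq a(t)\leq T-t\quad\text{for }t\geq t_1.
\end{equation}

\step3 {\it Convergence to the profile.} Let $\mathcal E$ be the set of limits, as $\lambda\to0$, of the solutions $\lambda^{-2}v(\lambda r,T+\lambda^2t)$. By \eqref{typeI} and the interior estimates, applied to $u$, this family is relatively compact in $C^{2,1}_{loc}(\R^N\times(-\infty,0))$. The limits of $u$ are positive by the strong maximum principle. So $\mathcal E$ is a compact, scale invariant set of solutions of \eqref{v}. Its elements satisfy \eqref{typeI} with $T=0$, and also $\phi\geq c_0$ and $Q>0$, the latter because $Q\geq0$ and $Q(0,t)\geq\e_0$.

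Let $I$ be the set of $\e\in(0,\e_*)$ such that every element of $\mathcal E$ is below $\Phi_\e$ at every time. It contains $\e_0$ and is closed in $(0,\e_*)$. If $\e\in I$, all elements of $\mathcal E$ are strictly below $\Phi_\e$ at $t=-1$, by Step 1. By compactness the same holds for nearby values of $\e$, and by scaling it holds at all times. So $I$ is open, and $I=(0,\e_*)$.

Let $\hat v\in\mathcal E$. We let $\e\uparrow\e_*$ in $I$ and $\e\downarrow\e_*$ in \eqref{good}. This gives $\phi=\Phi_{\e_*}(\rho)$ on every interval $[0,r]$ where $\rho<\rho_{\e_*}$. By Lemma \ref{ode}(ii), $\hat v=aZ(r/\sqrt a)$ there. Hence $\rho$ never reaches $\rho_{\e_*}$, and the formula holds for all $r$. Since $Q(0,t)=\e_*$, we have $a=-\e_*t$. Thus $\mathcal E$ contains only the solution \eqref{ss} with $\e=\e_*$. In other words $u/U\to1$ as $t\to T$, uniformly for $r\leq K\sqrt{T-t}$, for every $K$.

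\step4 By $u\leq Cr^{-m}$ and the rescaled interior estimates, $|u_t|\leq Cr^{-m-2}$ for small $r$ and $t>T-r^2$. If $K\geq2$ and $r\geq K\sqrt{T-t}$, put $t'=T-r^2/K^2$. Then
\[
r^m|u(r,t)-u(r,t')|\leq CK^{-2},\qquad r^mu(r,t')\to K^mW(K)\ \text{ as }r\to0.
\]
The same is true of $U$, and $K^mW(K)\to L>0$ as $K\to\infty$. This proves (i). \qed

\subsection{Proof of Theorem \ref{T3}: the case $M\geq M_*$}

Here $Z$ and $\Lambda$ refer to $\e=0$, so that $\rho_0=4/S_1$. We write $V=r^2/\rho_0$ for the singular steady state. By \eqref{Q0}, $Q(0,t)\to0$.

\step1 Choose $r_1<r_0$ with $\rho(\cdot,t_0)<\rho_0$ on $[0,r_1]$. We claim that
\begin{equation}\label{two}
a(t)+\frac{c_0r^2}2\leq v\leq a(t)Z\Big(\frac r{\sqrt{a(t)}}\Big)\quad\text{in }\overline B_{r_1}\times[t_0,T).
\end{equation}
The lower bound is Lemma \ref{FM}. If $\rho(\cdot,t)<\rho_0$ on $[0,r]$, the upper bound follows from Lemma \ref{ode}. Otherwise let $t'\leq t$ be the first time at which $\max_{[0,r]}\rho=\rho_0$. Before $t'$, $\rho$ increases on $[0,r]$ by the same lemma. So $\rho(r,t)\geq\rho(r,t')=\rho_0$, and $v\leq V\leq aZ(r/\sqrt a)$.

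\step2 {\it Rescaled limits.} Let $(r_j,t_j)\to(0,T)$ with $t_j<T$, and set
\[
\lambda_j^2=a(t_j)+r_j^2,\qquad v_j(r,t)=\lambda_j^{-2}v(\lambda_jr,t_j+\lambda_j^2t),\quad t\leq0.
\]
Along a subsequence, $r_j/\lambda_j\to\hat r$ and $v_j(0,0)\to\hat a=1-\hat r^2$. Since $Q(0,t)\to0$, we have $v_j(0,t)\to\hat a$ for every $t\leq0$. By \eqref{two} and the interior estimates, we may assume $v_j\to\hat v$ in $C^{2,1}_{loc}$, away from $r=0$ if $\hat a=0$. We show that
\begin{equation}\label{lim}
\hat v=\hat aZ(r/\sqrt{\hat a})\ \text{ if }\hat a>0,\qquad\hat v=V\ \text{ if }\hat a=0.
\end{equation}
If $\hat a>0$, then $-\hat v_t\geq0$ vanishes at $r=0$. So it vanishes identically, and the first formula follows.

Let $\hat a=0$. Then $w=V-\hat v\geq0$ by \eqref{two}. For $\eta>0$, Lemma \ref{par} with $c=1/(\rho_0+\eta)$ shows that $\rho(r,t)<\rho_0+\eta$ whenever $C_\eta r^2<T-t$. Hence $\hat v/V\to1$ as $r\to0$, uniformly for $t$ away from $0$. By the interior estimates the same holds for $\hat v_r/V_r$. Therefore
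\[
\mathcal Pw:=w_t-\Delta w-\frac{\delta+o(1)}r\,w_r+\frac{\delta+o(1)}{r^2}\,w=0,
\]
where the terms $o(1)$ tend to $0$ with $r$.

If $w\not\equiv0$, the strong maximum principle gives $\tau_1<\tau_2<0$ such that $w>0$ for $r>0$ and $t\in[\tau_1,\tau_2]$. Let $\underline w=\eta(r-\tau_2+t)$ and let $r'\leq\tau_2-\tau_1$ be small. At points with $r\leq r'$ and $\underline w>0$,
\[
\mathcal P\underline w\leq\eta\Big(1-\frac{N-1+o(1)}r\Big)<0.
\]
For small $\eta$ we have $w>\underline w$ at $r=r'$ and at $t=\tau_1$. This also holds near $r=0$ when $t<\tau_2$. So $w-\underline w$ has no first zero before $\tau_2$, and $w(r,\tau_2)\geq\eta r$ on $(0,r')$. This contradicts $w\leq r^2/\rho_0$, and \eqref{lim} is proved.

Given $r_j\to0$, we can take $t_j$ so close to $T$ that $a(t_j)\leq r_j^3$ and $|v(r_j,t_j)-v(r_j,T)|\leq r_j^3$. Then \eqref{lim} gives $v(r,T)\sim V(r)$, that is $u(x,T)\sim X|x|^{-m}$.

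\step3 {\it In $\overline B_{r_1}\times[t_0,T)$ we have $Q\geq cv^{l/2}$ if $l>k$, and $Q\leq Cv^{l/2}$ if $0<l<k$.}

The function $Q$ solves $\CL Q=0$, where
\[
\CL f=f_t-\Delta f-2G'(S)\frac{v_r}vf_r+\frac{SG'(S)}vf.
\]
Moreover $v^{1-l/2}\CL(v^{l/2})$ is a continuous function of $S$ alone. At $S=S_1$ it equals
\begin{equation}\label{ind}
-\frac{S_1}4\big(l^2+(N-2+\delta)l-\delta\big).
\end{equation}

Let $l>k$ and suppose that $\inf Q/v^{l/2}=0$. Choose $(r_j,t_j)\to(0,T)$ at which $Q/v^{l/2}$ attains its minimum over $\{t\leq t_j\}$, and rescale as in Step 2. We obtain solutions $Q_j\geq v_j^{l/2}$ of the rescaled equations $\CL_jQ_j=0$, with equality at $(r_j/\lambda_j,0)$. At that point $\CL_j(v_j^{l/2})\geq0$. If $\hat a=0$, then $S\to S_1$ there by \eqref{lim}. This is impossible, since \eqref{ind} is negative.

So $\hat a>0$. Let $\hat\CL$ be the limit operator. By scale invariance, $\hat\Lambda=\hat v-r\hat v_r/2$ is a positive stationary solution of $\hat\CL f=0$. By Proposition \ref{P1}, $\hat\Lambda=r^{k+o(1)}$ at infinity. Fix $r'>\hat r$ and $\tau>0$. In $B_{r'}\times(-\tau,0]$, $Q_j$ dominates the solution $f_j$ of $\CL_jf_j=0$ which equals $v_j^{l/2}$ on the parabolic boundary. As $j\to\infty$, $f_j$ converges to the solution $f$ of the corresponding problem for $\hat\CL$.

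Since $\hat\Lambda>0$ on $\overline B_{r'}$, the principal Dirichlet eigenvalue of the elliptic part of $\hat\CL$ in $B_{r'}$ is positive. Hence $f(\cdot,0)\to\hat v^{l/2}(r')\hat\Lambda/\hat\Lambda(r')$ as $\tau\to\infty$. Evaluating at $\hat r$, we find
\[
\frac{\hat v^{l/2}}{\hat\Lambda}(\hat r)\geq\frac{\hat v^{l/2}}{\hat\Lambda}(r')\quad\text{for all }r'>\hat r.
\]
The right-hand side tends to $\infty$ with $r'$, a contradiction.

For $0<l<k$ we use maxima instead of minima, and all these inequalities are reversed. Now \eqref{ind} is positive and $\hat v^{l/2}/\hat\Lambda\to0$ at infinity, so both cases are again excluded.

\step4 At $r=0$, Step 3 reads $-a'\geq ca^{l/2}$ for $k<l<2$, and $-a'\leq Ca^{l/2}$ for $0<l<k$. If $k=0$ we use $-a'\leq1$ instead of the second bound. Integrating up to $T$ gives $a(t)=(T-t)^{\frac2{2-k}+o(1)}$, which is \eqref{rate}. \qed

\subsection{Proof of Corollary \ref{C}}

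Fix $c>0$ with $4c\leq\bar S$ and $F(4c)>0$. Let $\chi$ be smooth and nonincreasing on $[0,R]$, with $\chi=1$ on $[0,R/2]$ and $\chi(R)=0>\chi'(R)$. For small $\tau>0$ take
\[
u_0=\chi(r)\Big((p-1)\Big(\tau+\frac{cr^2}2\Big)\Big)^{-\frac1{p-1}}.
\]
Then $\phi(\cdot,0)\geq c$, and $Q(\cdot,0)\geq F(2c)>0$ in $B_{R/2}$. By Lemma \ref{FM}, $u\leq Cr^{-m}$ with $C$ independent of $\tau$. The interior estimates then provide $t^*>0$, independent of $\tau$, such that $u_t(R/4,t)>0$ for $t<t_2:=\min\{T,t^*\}$. By the maximum principle, $u_t>0$ in $B_{R/4}\times[0,t_2)$.

For $r_1^2=2\tau/c$ we have $v(r_1,0)=cr_1^2$, so Lemma \ref{par} gives $t_2\leq2\tau/F(4c)$. For small $\tau$ this forces $T=t_2<\infty$, and Theorem \ref{T3} applies. The type of blow-up is given by Theorems \ref{T2} and \ref{T3}.

Finally, $S_1$ depends continuously on $M\geq M_*$. It equals $\bar S$ at $M=M_*$ and tends to $0$ as $M\to\infty$. So $\delta$ ranges over $[0,\infty)$, and $k$ ranges over $[0,1)$. \qed

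\end{document}
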